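\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sing}{\mathfrak S}

\begin{document}

\title[Asymptotics for Petersson norms]{Asymptotics for Petersson norms of cuspidal parts of Fourier--Jacobi coefficients and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_m^\circ$ be the cuspidal part of the $m$-th Fourier--Jacobi coefficient of a Siegel modular form $F$ of degree $n\ge2$ and even weight $k>2n$. We prove an asymptotic formula for $\langle\phi_m^\circ,\phi_m^\circ\rangle$. Its main term has exact order $m^{2k-n-1}$ whenever the image of $F$ under the Siegel operator has a non-zero cuspidal part. In degree $2$ this replaces the bound $O(m^k)$ stated by B\"ocherer and Das, which turns out to fail for every non-zero Klingen Eisenstein series. As an application we determine the exact exponent of the error term in their formula for representation numbers of binary forms by even unimodular lattices.
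\end{abstract}
\maketitle

\section{Introduction}
Every Fourier--Jacobi coefficient of a Siegel modular form $F$ of degree $2$ and weight $k$ splits into an Eisenstein part and a cusp form,
\[ \phi_m=\mc E_m+\phi_m^\circ . \]
If $\mc E_m$ is to serve as a main term for the Fourier coefficients of $F$, uniformly in $m$, one has to know the size of $\phi_m^\circ$. For the Siegel Eisenstein series $\phi_m^\circ$ vanishes \cite{B1}. For cusp forms Kohnen and Skoruppa \cite{KS} showed that $\langle\phi_m,\phi_m\rangle\ll m^k$. Kohnen \cite{Ko} lowered the exponent to $k-4/9+\varepsilon$, and Wang and Yi \cite{WY} have recently reached $k-2/3+\varepsilon$.

For Klingen Eisenstein series both parts occur. They were identified with subseries of the defining series by B\"ocherer \cite{B2} for square-free $m$, and by Paul in general (see \cite{PS}). B\"ocherer and Das computed $\mc E_m$ explicitly, and their central estimate \cite[Thm.~6.4]{BD} states that
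\begin{equation}\label{claim}
\langle\phi_m^\circ,\phi_m^\circ\rangle=O(m^k)
\end{equation}
for every $F$ of degree $2$.

In this paper we replace that estimate by an asymptotic formula, valid in every degree $n\ge 2$. \textsl{\textbf{The weight $k$ is always even and larger than $2n$.}} Let $\Phi$ be the Siegel operator and $f$ the cuspidal part of $\Phi F$. We prove in Theorem~\ref{main} that
\begin{equation}\label{intro}
\langle\phi_m^\circ,\phi_m^\circ\rangle=C_{k,n}\,\Sing_f(m)\,m^{2k-n-1}+O_F\big(m^{3k/2-n}\log 2m\big).
\end{equation}
Here $C_{k,n}>0$ is explicit, and $\Sing_f(m)\asymp\langle f,f\rangle$ is a singular series. In particular \emph{the estimate \eqref{claim} is false whenever $f\neq0$}: the true order in degree $2$ is then $m^{2k-3}$. Remark~\ref{gap} gives a short independent check of this failure and locates the gap in \cite{BD}.

Formula \eqref{intro} settles the order of growth for all $F$ with $f\ne0$, although we do not claim that its error term is optimal. If $f=0$, the $\phi_m^\circ$ are the Fourier--Jacobi coefficients of a Siegel cusp form. In that case we have nothing to add to \cite{WY}, and Kohnen's conjectured exponent $k-1+\varepsilon$ remains open in degree $2$.

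\subsection*{Applications:} Both concern degree $2$.

\noindent\textsl{(i)} We find the exact exponent for the Fourier coefficients of $\phi_m^\circ$ at reduced matrices $T$. They are $O(\det(T)^{3k/4-5/4+\varepsilon})$, and if $f\neq0$ they attain the size $\det(T)^{3k/4-5/4}$ for every large $m$; see Theorem~\ref{coef}. This exponent appears as an upper bound, for special $T$, in \cite{B2}. It cannot be lowered to $k/2-1/4+\varepsilon$ as stated in \cite[Cor.~6.5]{BD}.

\noindent\textsl{(ii)} For \emph{every} even unimodular lattice of rank $2k\ge24$, the exact exponent of the error term in the formula \cite[Thm.~7.3]{BD} for representation numbers is $3k/4-5/4$; see Theorem~\ref{rep}. This still suffices for a lower bound which is uniform in $\min(T)$, and we obtain one with no loss of $\varepsilon$ in Corollary~\ref{lower}.

\subsection*{The method and the plan of the paper:}
In section~\ref{lift} we study a lifting of functions on $\mf H_{n-1}$ to functions on $\mf H_{n-1}\times\mf C^{n-1}$ concentrated within distance $m^{-1/2}$ of the zero section. In section~\ref{cusp} we write $\phi_m^\circ$ as a sum of such peaks, one at each torsion point. A peak of small order has height about $m^{k-1}$ and occupies a volume about $m^{1-n}$, which explains the exponent in \eqref{intro}. The peaks play the part of major arcs in the circle method. (Torsion points are also used, for a different purpose, in \cite{WY}.) Two peaks can be close to each other, but Lemma~\ref{short} shows that they then either have large order or carry a cusp form evaluated high in a cusp. With Siegel's mean value formula this gives the error term in section~\ref{asy}. Section~\ref{app} treats quadratic forms.

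\section{Notation and preliminaries}
\subsection{General notation}
Put $g=n-1$, $e(x)=\exp(2\pi ix)$, $A[B]=B^tAB$ and $A\{z\}=\bar z^tAz$. Implied constants may depend on $k,n,\varepsilon$ and the fixed modular form, but not on $m$ unless indicated. We write $Z=X+iY\in\mf H_n$ as
\[ Z=\begin{pmatrix}\tau&z\\ z^t&\tau'\end{pmatrix},\qquad \tau=u+iv\in\mf H_g,\quad z=x+iy\in\mf C^g,\quad \tau'=u'+iv', \]
and set $t(Z)=v'-v^{-1}[y]=\det Y/\det v$. Let $\Gamma_g=\Sp(g,\mf Z)$, let $\mc F$ be Siegel's fundamental domain for it, and put $d\mu=\det(v)^{-g-1}du\,dv$.

For a row $P=(\alpha^t,\beta^t)\in\mf R^{2g}$ put $|P|_\tau^2=v^{-1}\{\tau\alpha+\beta\}$. Then $|P|_{M\langle\tau\rangle}=|PM|_\tau$ for $M\in\Sp(g,\mf R)$. Siegel's mean value formula says that for measurable $h\ge0$
\begin{equation}\label{mean}
\int_{\mc F}\sum_{0\ne \xi\in\mf Z^{2g}}h(|\xi|_\tau)\,d\mu=\mathrm{const}\cdot\int_{\mf R^{2g}}h(|\xi|)\,d\xi .
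\end{equation}
It follows by unfolding, since $\Gamma_g$ is transitive on primitive vectors.

\subsection{Siegel modular forms}
For a function $f$ on $\mf H_g$ put $\|f(\tau)\|=\det(v)^{k/2}|f(\tau)|$, with supremum $\|f\|_\infty$. The Petersson product on a congruence subgroup $\Gamma'$ is
\[ \langle f_1,f_2\rangle=[\Gamma_g:\pm\Gamma']^{-1}\int_{\Gamma'\backslash\mf H_g}f_1\overline{f_2}\det(v)^k\,d\mu; \]
it is invariant under $\Sp(g,\mf Q)$. A cusp form $f\in S_k^g$ for $\Gamma_g$ satisfies
\begin{equation}\label{decay}
\|f(\tau)\|\ll\min(1,|\xi|_\tau)^{k-1}\qquad(\tau\in\mf H_g,\ 0\neq \xi\in\mf Z^{2g}).
\end{equation}
Indeed, we may assume $\tau\in\mc F$, where $|\xi|_\tau^2\gg1/\tr v$ and $\|f(\tau)\|$ decays exponentially in $\tr v$.

For $0\le r<n$ and $h\in S_k^r$, let $h^*(Z)$ be the value of $h$ at the upper left $r\times r$ block of $Z$. The Klingen Eisenstein series is
$E_{n,r}(h)=\sum_{\gamma\in C_{n,r}\backslash\Gamma_n}h^*|_k\gamma$.
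Its terms correspond to the rational isotropic subspaces of dimension $n-r$, the subspace attached to $\gamma$ being spanned by its last $n-r$ rows. The series of absolute values converges locally uniformly and has moderate growth. Every $F\in M_k^n$ is uniquely of the form
\begin{equation}\label{dec}
F=\sum_{r\le n-2}E_{n,r}(f_r)+E_{n,n-1}(f)+G,\qquad f_r\in S_k^r,\ f\in S_k^{g},\ G\in S_k^n,
\end{equation}
and $f$ is the cuspidal part of $\Phi F$. See \cite{Kl}.

\subsection{Jacobi forms}
Let $G^J\subset\Sp(n,\mf R)$ be the stabilizer of the row $\mf e=(0,\dots,0,1)$, and $\Gamma^J=G^J\cap\Gamma_n$. The group $G^J$ preserves $t(Z)$. It is generated by $\Sp(g,\mf R)$, the central translations $\omega_s\colon\tau'\mapsto\tau'+s$, and the matrices
\[ h_P=\begin{pmatrix}1_g&0&0&\beta\\ \alpha^t&1&\beta^t&0\\0&0&1_g&-\alpha\\0&0&0&1\end{pmatrix},\qquad P=(\alpha^t,\beta^t). \]
Note that $h_P^{-1}=h_{-P}$ and that $h_P$ moves $z$ to $z+\tau\alpha+\beta$. Fix $m\ge1$. For $\gamma\in G^J$ define $\psi|\gamma$ by $(\psi\,e(m\tau'))|_k\gamma=(\psi|\gamma)e(m\tau')$. The invariant absolute value and the Petersson product are
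\[ \|\psi(\tau,z)\|=\det(v)^{k/2}e^{-2\pi mv^{-1}[y]}|\psi(\tau,z)|,\qquad
\langle\phi,\psi\rangle=\frac12\int_{\mc F}\int_{\mf C^g/(\tau\mf Z^g+\mf Z^g)}\phi\overline\psi\,dV, \]
where $dV=\det(v)^{k-1}e^{-4\pi mv^{-1}[y]}dx\,dy\,d\mu$. For $g=1$ this is the normalization of \cite{EZ}.

A Jacobi cusp form is a holomorphic $\Gamma^J$-invariant $\psi$ such that the Fourier expansion of $\psi\,e(m\tau')$ is supported on positive definite matrices. Then $\|\psi(\tau,z)\|$ is bounded, and decays exponentially in $\tr v$ for $\tau\in\mc F$. The cuspidal part $\phi^\circ$ of a Jacobi form $\phi$ is the unique cusp form such that $\phi-\phi^\circ$ is orthogonal to all cusp forms. For $g=1$ the difference $\phi-\phi^\circ$ is the usual Eisenstein part. We write $F=\sum_m\phi_m(F)e(m\tau')$.

\section{A lifting from $\mf H_g$ to $\mf H_g\times\mf C^g$}\label{lift}
\subsection{Definition and decay}
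Let $\iota\in\Gamma_n$ act as $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the coordinates $n,2n$ and trivially on the others. Then $(f^*|_k\iota)(Z)=\tau'^{-k}f(\tau-zz^t/\tau')$. Put $\eta=(2\pi i)^k/\Gamma(k)$, a real number. For $f$ holomorphic on $\mf H_g$ with $\|f\|_\infty<\infty$ define
\begin{equation}\label{Lm}
(L_mf)(\tau,z)=\frac1{\eta\,m^{k-1}}\int_{\mf R+iv'}\tau'^{-k}f\Big(\tau-\frac{zz^t}{\tau'}\Big)e(-m\tau')\,d\tau'\qquad(v'>v^{-1}[y]).
\end{equation}
For $g=1$ this is the Cohen--Kuznetsov lifting, cf.\ \cite[\S3]{EZ}.

\begin{lem}\label{peak}
The function $L_mf$ is holomorphic and independent of $v'$. One has $(L_mf)(\tau,0)=f(\tau)$ and $L_m(f|_kM)=(L_mf)|M$ for $M\in\Sp(g,\mf R)$. Moreover
\[ \|(L_mf)(\tau,z)\|\ll_k\|f\|_\infty\,\big(1+m\,v^{-1}\{z\}\big)^{(1-k)/2}. \]
\end{lem}

\begin{proof}
Write $t=t(Z)$ and $\tau'-y^tv^{-1}z=s+it$. The last diagonal entry of $(\im\iota\langle Z\rangle)^{-1}$ is
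\[ t(\iota\langle Z\rangle)^{-1}=Y^{-1}\Big\{\begin{pmatrix}z\\ \tau'\end{pmatrix}\Big\}=v^{-1}\{z\}+t+s^2/t . \]
Hence $\det(Y)^{k/2}|(f^*|_k\iota)(Z)|\le\|f\|_\infty(v^{-1}\{z\}+t+s^2/t)^{-k/2}$. This gives locally uniform convergence and allows us to move the contour. Integrating over $s$ we get
\[ m^{k-1}t^{k/2}e^{-2\pi mt}\,\|(L_mf)(\tau,z)\|\ll_k\|f\|_\infty\,t^{1/2}\big(v^{-1}\{z\}+t\big)^{(1-k)/2}, \]
and we choose $t=1/m$. The value at $z=0$ follows from $\int\tau'^{-k}e(-m\tau')d\tau'=\eta m^{k-1}$. Equivariance holds because $\Sp(g,\mf R)$ commutes with $\iota$ and with the $\omega_s$.
\end{proof}

\subsection{The lifting is adjoint to restriction}
Put
\begin{equation}\label{kappa}
\kappa=2^{-g}\,\frac{\Gamma(k)\,\Gamma(k-g-\frac12)}{\Gamma(k-\frac g2)\,\Gamma(k-\frac{g+1}2)} .
\end{equation}

\begin{prop}\label{adj}
Let $\Gamma'\subset\Gamma_g$ be a torsion-free congruence subgroup. Let $f$ and $\psi$ be holomorphic $\Gamma'$-invariant functions on $\mf H_g$ and $\mf H_g\times\mf C^g$, with $\|f\|_\infty$ and $\|\psi\|_\infty$ finite. Then
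\[ \int_{\Gamma'\backslash\mf H_g}\int_{\mf C^g}\psi\,\overline{L_mf}\,dV=\frac{\kappa}{m^g}\int_{\Gamma'\backslash\mf H_g}\psi(\tau,0)\overline{f(\tau)}\det(v)^k\,d\mu. \]
\end{prop}

\begin{proof}
We use the standard kernel functions (cf.\ \cite{Kl2})
\[ K_\sigma(\tau,z)=\det\Big(\frac{\tau-\bar\sigma}{2i}\Big)^{-k}e\big(-m(\tau-\bar\sigma)^{-1}[z]\big)\qquad(\sigma\in\mf H_g). \]
Write $i$ for $i1_g$, and put $\delta(\tau)=\det(v)\,|\det\frac{\tau+i}{2i}|^{-2}$. By Hua's integral, for $s>g$,
\[ I(s):=\int_{\mf H_g}\delta^s\,d\mu=\mathrm{const}\cdot\prod_{j=0}^{g-1}\frac{\Gamma(s-\frac{g+1+j}2)}{\Gamma(s-\frac j2)} . \]
Thus $\kappa=2^{-g}I(k-\frac12)/I(k)$. Since $\tau'\det(A-zz^t/\tau')=\det(A)(\tau'-A^{-1}[z])$, we have $L_m(K_\sigma(\cdot,0))=K_\sigma$. Lemma~\ref{peak} then gives $K_{M\langle\sigma\rangle}|M=\overline{j(M,\sigma)}{}^{\,k}K_\sigma$, with the usual automorphy factor $j$. We claim that
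\begin{equation}\label{god}
L_mf=I(k)^{-1}\int_{\mf H_g}f(\sigma)K_\sigma\det(\im\sigma)^k\,d\mu(\sigma).
\end{equation}
For $z=0$ this is Godement's reproducing formula \cite[\S6]{Kl}. The general case follows by applying $L_m$; the double integral converges absolutely because $I(k/2)<\infty$.

Next, for $p=1,2$,
\begin{equation}\label{gauss}
\int_{\mf C^g}\|K_i(\tau,z)\|^p\,\frac{dx\,dy}{\det v}=(pm)^{-g}\,\delta(\tau)^{(pk-1)/2}.
\end{equation}
Both sides are invariant under the stabilizer of $i$, so we may take $\tau=i\,\mathrm{diag}(v_1,\dots,v_g)$. Then
\[ \|K_i(\tau,z)\|=\delta^{k/2}\prod_j\exp\Big(-2\pi m\,\frac{x_j^2+y_j^2/v_j}{v_j+1}\Big),\qquad\delta=\prod_j\frac{4v_j}{(v_j+1)^2}, \]
and \eqref{gauss} is a Gaussian integral. We deduce that
\begin{equation}\label{repr}
\int_{\mf H_g\times\mf C^g}\psi\,\overline{K_\sigma}\,dV=(2m)^{-g}I(k-\tfrac12)\,\psi(\sigma,0).
\end{equation}
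Indeed, by equivariance it suffices to take $\sigma=i$. The integral converges absolutely by \eqref{gauss} with $p=1$, as $(k-1)/2>g$. In the coordinates $W=(\tau-i)(\tau+i)^{-1}$ and $\zeta=(\tau+i)^{-1}z$, the centre of the stabilizer of $i$ acts by $(W,\zeta)\mapsto(e^{2i\theta}W,e^{i\theta}\zeta)$. It preserves the measure $|K_i|^2dV$, and the holomorphic function $\psi/K_i$ has mean $\psi(i,0)$ on each orbit. So \eqref{repr} follows from \eqref{gauss} with $p=2$.

Finally insert \eqref{god} in the left side of the assertion. We obtain an absolutely convergent integral over the triples $(\tau,z,\sigma)$ modulo $\Gamma'$. Integrate first over $(\tau,z)$, using \eqref{repr}.
\end{proof}

\section{The cuspidal part of the Fourier--Jacobi coefficients of $E_{n,r}$}\label{cusp}
Fix $f\in S_k^g$. The terms of $E_{n,n-1}(f)$ correspond to the primitive rows $w=(a^t,c,b^t,d)\in\mf Z^{2n}$ up to sign, where $a,b\in\mf Z^g$. Choose $\gamma_w\in\Gamma_n$ with last row $w$. Suppose $c>0$ and put $P_w=(a^t,b^t)/c$. The last row of $\iota\,\omega_{d/c}h_{P_w}$ is $w/c$. Hence
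\begin{equation}\label{bruhat}
\gamma_w=p_w\,\iota\,\omega_{d/c}\,h_{P_w},
\end{equation}
where $p_w\in\Sp(n,\mf Q)$ has last row $c\,\mf e$. Deleting the rows and columns $n,2n$ of $p_w$ gives a matrix $M_w\in\Sp(g,\mf Q)$, and
\[ f^*|_kp_w=c^{-k}f_w^*,\qquad f_w:=f|_kM_w . \]
Replacing $\gamma_w$ by $\gamma_w\omega_1$ shows that $f_w$ is unchanged under $d\mapsto d+c$. Let $\mc W$ be the set of primitive $w$ with $c>0$ and $0\le d<c$. For $P\in\mf Q^{2g}$ define
\begin{equation}\label{fP}
f_{P,m}=\sum_{w\in\mc W,\ P_w=P}c^{-k}e(md/c)\,f_w,\qquad B_P=(L_mf_{P,m})|h_P .
\end{equation}
The series converges uniformly, since $\|f_w\|_\infty=\|f\|_\infty$.

\begin{lem}\label{short}
The matrix $cM_w$ is integral. If $w,w'\in\mc W$ and $P_w\neq P_{w'}$, then
\[ \|f_w(\tau)\|\ll\min\big(1,\,cc'|P_{w'}-P_w|_\tau\big)^{k-1}. \]
\end{lem}

\begin{proof}
Right multiplication by $\omega_s$ or $\iota$ changes only the columns $n,2n$. So $M_w$ is a submatrix of $\gamma_wh_{-P_w}$, which proves the first assertion.

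Write $cc'(P_{w'}-P_w)=\xi=(\xi_1,\xi_2)$. The integral row $cw'-c'w$ has the form $(\xi_1,0,\xi_2,*)$, and direct calculation gives
\[ (cw'-c'w)h_{-P_w}=(\xi_1,0,\xi_2,j),\qquad j=cd'-c'd+a^tb'-b^ta'\in\mf Z. \]
The row $(\xi_1,0,\xi_2,0)$ is fixed by $\omega_s$ and $\iota$. By \eqref{bruhat},
\[ (cw'-c'w-j\mf e)\,\gamma_w^{-1}=(\xi_1,0,\xi_2,0)\,p_w^{-1}. \]
The left side is integral, so $\xi M_w^{-1}$ is a non-zero integral vector. Apply \eqref{decay} to this vector at the point $M_w\langle\tau\rangle$.
\end{proof}

The identification of the cuspidal part with a subseries, which is contained in the next proposition, goes back to \cite{B2} and \cite{PS}. We include a direct proof.

\begin{prop}\label{peaks}
Let $m\ge1$. Then $\phi_m^\circ(E_{n,r}(h))=0$ for $r\le n-2$, and
\begin{equation}\label{sum}
\phi_m^\circ(E_{n,n-1}(f))=\eta\,m^{k-1}\sum_{P\in\mf Q^{2g}}B_P .
\end{equation}
\end{prop}

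\begin{proof}
Let $\phi^*$ be the $m$-th Fourier coefficient in $\tau'$ of the subseries of $E_{n,n-1}(f)$ with $c\neq0$. It is holomorphic and $\Gamma^J$-invariant. Use \eqref{bruhat} and unfold the sum over $d$ in each class modulo $c$. By \eqref{Lm}, the terms with $P_w=P$ contribute $\eta m^{k-1}B_P$. So $\phi^*$ is the right side of \eqref{sum}.

\emph{The function $\phi^*$ is a cusp form.} Let $v\ge1_g$. We apply Lemma~\ref{peak} and combine the sum over $b$ with the integral over $x$. Since $k>2g+2$, this gives
\[ \int_{[0,1]^g}\|\phi^*\|\,dx\ll_m\det(v)^{1/2}\sum_{c\ge1}c^{1+g-k}\sum_{a\in\mf Z^g}\Big(1+\Big|\frac ac+v^{-1}y\Big|^2\Big)^{(1+g-k)/2}\ll\det(v)^{1/2}. \]
Taking $y=-v\varrho/2m$, we see that the coefficient of $e(\tr N\tau+\varrho^tz)$ in $\phi^*$ is
\[ \ll_m\det(v)^{(1-k)/2}\exp\big(2\pi\tr(N_0v)\big),\qquad N_0=N-\varrho\varrho^t/4m . \]
If $N_0[q]\le0$ for some real $q\ne0$, take $v=1_g+sqq^t$ and let $s\to\infty$. Thus the coefficient vanishes unless $N_0>0$.

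\emph{All other terms are orthogonal to cusp forms.} These are the terms $h^*|_k\gamma$ of an $E_{n,r}(h)$ whose isotropic subspace $W$ has $W_0:=W\cap\mf e^\perp\neq0$. For $r\le n-2$ every term is of this kind. Let $\psi$ be a Jacobi cusp form, $\Psi=\psi\,e(m\tau')$, and $\mc H=\{Z:t(Z)=1\}$. Up to a constant, the contribution of the $\Gamma^J$-orbit of $W$ to $\langle\phi_m,\psi\rangle$ unfolds to the integral of $(h^*|_k\gamma)\overline\Psi\det(Y)^k$ over $\Gamma_W\backslash\mc H$, where $\Gamma_W$ is the stabilizer of $W$ in $\Gamma^J$. Moderate growth and the decay of $\psi$ justify this.

Let $U\subset G^J$ be the vector group generated by the real transvections along vectors of $W_0$. It is normalized by $\Gamma_W$, meets $\Gamma_W$ in a lattice, and fixes $h^*|_k\gamma$. It is therefore enough to show that the mean of $\Psi$ under the transvections along one non-zero rational vector of $W_0$ vanishes. After applying an element of $\Gamma_g$, this vector is $(0,q^t)$ with $0\ne q\in\mf Q^n$. The transvections are then $Z\mapsto Z+sqq^t$. The mean vanishes because $T[q]>0$ for every $T$ in the Fourier expansion of $\Psi$.
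\end{proof}

The group $\Gamma^J$ permutes the subseries with fixed $P_w$. Hence $B_P|h_\xi=B_{P+\xi}$ for $\xi\in\mf Z^{2g}$, and $B_P|M=B_{PM}$ for $M\in\Gamma_g$. In particular $f_{P+\xi,m}$ differs from $f_{P,m}$ only by a root of unity. For a Jacobi cusp form $\psi$, both $f_{P,m}$ and $\psi|h_{-P}$ are invariant under the congruence subgroup $\{M\in\Gamma_g: h_{-P}Mh_P\in\Gamma^J\}$. For any function $\psi$ we put $\psi_P(\tau)=(\psi|h_{-P})(\tau,0)$.

\begin{prop}\label{pair}
For every Jacobi cusp form $\psi$ of weight $k$ and index $m$,
\[ \big\langle\psi,\phi_m^\circ(E_{n,n-1}(f))\big\rangle=\frac{\eta\kappa}2\,m^{k-n}\int_{\mc F}\ \sum_{P\in\mf Q^{2g}/\mf Z^{2g}}\psi_P\,\overline{f_{P,m}}\,\det(v)^k\,d\mu . \]
\end{prop}

\begin{proof}
Insert \eqref{sum} and unfold the action of $\mf Z^{2g}$. The left side becomes
\[ \frac{\eta}2\,m^{k-1}\int_{\mc F}\ \sum_{P\in\mf Q^{2g}/\mf Z^{2g}}\int_{\mf C^g}(\psi|h_{-P})\,\overline{L_mf_{P,m}}\,dV . \]
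This converges absolutely by Lemma~\ref{peak}, since $\sum_cc^{2g+1-k}<\infty$. Here, as well as in the asserted formula, the sum over the $P$ of a given order is a $\Gamma_g$-invariant function of $\tau$. Its integral may therefore be computed on a small congruence subgroup, where Proposition~\ref{adj} applies to each $P$.
\end{proof}

\section{Asymptotics for Petersson norms and implications}\label{asy}
\subsection{The singular series}
With $f_{P,m}$ from \eqref{fP}, define
\[ \Sing_f(m)=\sum_{P\in\mf Q^{2g}/\mf Z^{2g}}\langle f_{P,m},f_{P,m}\rangle . \]

\begin{lem}\label{sing}
One has
\[ \Sing_f(m)=\Big(\frac{\sigma_{1-k}(m)^2}{\zeta(k)^2}+\theta\Big)\langle f,f\rangle,\qquad 0\le\theta\le\zeta(k-1)^2\big(\zeta(2k-2n)-1\big). \]
In particular $\Sing_f(m)\asymp\langle f,f\rangle$. If $n=2$ and $k\ge12$, then $\theta<10^{-6}$.
\end{lem}

\begin{proof}
If $P_w=0$, we may take $M_w=1$. Ramanujan's expansion of $\sigma_{1-k}$ then gives $f_{0,m}=\sigma_{1-k}(m)\zeta(k)^{-1}f$. If $P$ has order $N$, only multiples $c$ of $N$ occur in \eqref{fP}. As $\langle f_w,f_w\rangle=\langle f,f\rangle$, we get $\langle f_{P,m},f_{P,m}\rangle\le N^{2-2k}\zeta(k-1)^2\langle f,f\rangle$. There are at most $N^{2g}$ such $P$, and we sum over $N\ge2$.
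\end{proof}

\subsection{The interaction of distinct peaks}

\begin{lem}\label{off}
One has
\[ R_m:=\int_{\mc F}\ \sum_{P\in\mf Q^{2g}/\mf Z^{2g}}\|f_{P,m}(\tau)\|\sum_{P'\in\mf Q^{2g},\,P'\neq P}\|(B_{P'})_P(\tau)\|\,d\mu\ll m^{1-k/2}\log2m . \]
\end{lem}

\begin{proof}
Expand $f_{P,m}$ and $f_{P',m}$ by \eqref{fP}. By Lemmas~\ref{peak} and~\ref{short}, a pair $w,w'$ contributes $\ll(cc')^{-k}h_{cc'}(|P'-P|_\tau)$ to the integrand, where
\[ h_q(s)=\min(1,qs)^{k-1}(1+ms^2)^{(1-k)/2}. \]
Fix $c,c'$. There are at most $cc'$ choices of $d,d'$. As $P$ runs through $c^{-1}\mf Z^{2g}/\mf Z^{2g}$ and $P'$ through $c'^{-1}\mf Z^{2g}$, the difference $P'-P$ runs $\gcd(c,c')^{2g}$ times through $\mathrm{lcm}(c,c')^{-1}\mf Z^{2g}$. The zero vector is excluded, so \eqref{mean} gives
\[ R_m\ll\sum_{q\ge1}\sigma_0(q)\,q^{2g+1-k}\int_{\mf R^{2g}}h_q(|\xi|)\,d\xi . \]
The integral is $\ll m^{-g}$. Since $h_q(s)\le m^{(1-k)/2}\min(q,1/s)^{k-1}$, it is also $\ll m^{(1-k)/2}q^{k-1-2g}$. Therefore
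\[ R_m\ll m^{(1-k)/2}\sum_{q\le\sqrt m}\sigma_0(q)+m^{-g}\sum_{q>\sqrt m}\sigma_0(q)q^{2g+1-k}\ll m^{1-k/2}\log2m.\qedhere \]
\end{proof}

\subsection{The norm of $\phi_m^\circ$ for an arbitrary Siegel modular form}

\begin{thm}\label{main}
Let $n\ge2$, let $k>2n$ be even, and let $F\in M_k^n$. Let $f$ be the cuspidal part of $\Phi F$. Then for all $m\geq1$
\[ \langle\phi_m^\circ(F),\phi_m^\circ(F)\rangle=C_{k,n}\,\Sing_f(m)\,m^{2k-n-1}+O_F\big(m^{3k/2-n}\log2m\big), \]
where
\[ C_{k,n}=\frac{(2\pi)^{2k}\,\Gamma(k-n+\frac12)}{2^n\,\Gamma(k)\,\Gamma(k-\frac{n-1}2)\,\Gamma(k-\frac n2)} . \]
\end{thm}

\begin{proof}
By \eqref{dec} and Proposition~\ref{peaks}, $\phi_m^\circ(F)=\phi+\phi_m(G)$, where $\phi$ is the right side of \eqref{sum}. By Lemma~\ref{peak} we have $(B_P)_P=f_{P,m}$, so
\[ \phi_P=\eta m^{k-1}\Big(f_{P,m}+\sum_{P'\ne P}(B_{P'})_P\Big). \]
Proposition~\ref{pair} with $\psi=\phi$ now gives
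\[ \langle\phi,\phi\rangle=\tfrac12\eta^2\kappa\,m^{2k-n-1}\big(\Sing_f(m)+O(R_m)\big). \]
Here $\frac12\eta^2\kappa=C_{k,n}$ by \eqref{kappa}, and Lemma~\ref{off} bounds the error as required.

The function $\det(Y)^{k/2}|G(Z)|$ is bounded. Taking its Fourier coefficient in $u'$ at $t(Z)=1/m$, we get $\|\phi_m(G)\|_\infty\ll m^{k/2}$. Hence $\langle\phi_m(G),\phi_m(G)\rangle\ll m^k\le m^{3k/2-n}$. By Proposition~\ref{pair} again,
\[ \langle\phi_m(G),\phi\rangle\ll m^{k-n}\,m^{k/2}\sum_{c\ge1}c^{2g+1-k}\ll m^{3k/2-n}.\qedhere \]
\end{proof}

\begin{cor}\label{dich}
Let $F\in M_k^2$. If $f\ne0$, then $\langle\phi_m^\circ,\phi_m^\circ\rangle\asymp m^{2k-3}$ for all large $m$. If $f=0$, then $\langle\phi_m^\circ,\phi_m^\circ\rangle\ll m^{k-2/3+\varepsilon}$. Thus \eqref{claim} holds if and only if $\Phi F$ is a multiple of the Eisenstein series $E_k$.
\end{cor}

\begin{proof}
For $f\neq0$ use Theorem~\ref{main} and Lemma~\ref{sing}. For $f=0$ we have $\phi_m^\circ=\phi_m(G)$, and the bound is \cite[(1.8)]{WY}.
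\end{proof}

\begin{rmk}\label{gap}
The failure of \eqref{claim} can be checked without the work above. Let $F=E_{2,1}(\Delta)$, so that $k=12$, and write $\Delta=\sum b(l)e(l\tau)$. Let $e_{k,m}(l,r)$ be the Fourier coefficients of the Jacobi Eisenstein series $E_{k,m}$, and let $m$ be prime. Reading the coefficient of $F$ at $\mathrm{diag}(1,m)$ from $\phi_1$, we find $e_{k,1}(m,0)+O(m^{k/2})\asymp m^{k-3/2}$. When we read it from $\phi_m$, the part $\mc E_m=b(m)E_{k,m}$ contributes only $b(m)e_{k,1}(m,0)/\sigma_{k-1}(m)=O(m^{k/2})$. So the coefficient of $\phi_m^\circ$ at $(l,r)=(1,0)$ is $\asymp m^{k-3/2}$. By Kohnen's inequality, quoted in the proof of \cite[Cor.~6.5]{BD}, it is $\ll m^{1/4}\langle\phi_m^\circ,\phi_m^\circ\rangle^{1/2}$. Hence $\langle\phi_m^\circ,\phi_m^\circ\rangle\gg m^{2k-7/2}$.

The gap is in \cite[Lemma~3.6]{BD}. A single Fourier--Jacobi term is bounded there by a majorant that was established only on Siegel's fundamental domain. That term is not $\Gamma_2$-invariant, and \cite[Prop.~6.2]{BD} needs the bound at $t(Z)=1/m$.
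\end{rmk}

\subsection{The growth of the Fourier coefficients of $\phi_m^\circ$ in degree $2$}
From now on $n=2$. Write $\phi_m^\circ(F)=\sum c_m^\circ(l,r)e(l\tau+rz)$, $T=\left(\begin{smallmatrix}l&r/2\\ r/2&m\end{smallmatrix}\right)$ and $D=4lm-r^2$. The matrix $T>0$ is reduced if $|r|\le m\le l$. In that case $m=\min(T)$ and $D\ge3m^2$.

\begin{lem}\label{window}
There is a constant $K=K(k)$ such that every Jacobi cusp form $\psi=\sum c(l,r)e(l\tau+rz)$ of weight $k$ and index $m$ satisfies
\[ \sum_{-m<r\le m}\ \sum_{l:\ 4m^2\le D\le Km^2}|c(l,r)|^2D^{3/2-k}\gg_k m^{3-k}\langle\psi,\psi\rangle . \]
\end{lem}

\begin{proof}
The function $H(\tau)=\int_{\mf C/(\tau\mf Z+\mf Z)}\|\psi\|^2\,dx\,dy/v$ is $\Gamma_1$-invariant. Put $J=\int_{\mc F}H\,d\mu=2\langle\psi,\psi\rangle$. By Parseval's identity,
\begin{equation}\label{strip}
\Sigma(V):=\int_V^\infty\!\!\int_0^1H\,d\mu=\mathrm{const}_k\cdot m^{k-2}\sum_{-m<r\le m}\sum_l\frac{|c(l,r)|^2}{D^{k-3/2}}\,\Gamma\Big(k-\frac32,\frac{\pi DV}m\Big),
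\end{equation}
with the incomplete gamma function. Since $D\ge1$, there is $K_0=K_0(k)\geq1$ with $\Sigma(K_0m)\le\frac12\Sigma(m)\le\frac12J$. So the part $v\le K_0m$ of $\mc F$ carries at least half of $J$.

On the other hand $\Sigma(V)=\int_{\mc F}HN_V\,d\mu$, where $N_V(\tau)$ counts the coprime pairs $\pm(c,d)$ with $|c\tau+d|^2\le v/V$. For $V\le1$ one has $N_V\ll1/V$ on $\mc F$. If $vV\le1/16$, then also $N_V\gg1/V$, as one sees from the coprime pairs with $1\le c\le\frac14(vV)^{-1/2}$ and $1\le d\le\frac14(v/V)^{1/2}$. Hence
\[ \Sigma(V)\ll J/V\quad(V\le1),\qquad\Sigma(V)\gg J/V\quad\big(V\le(16K_0m)^{-1}\big). \]
The first bound with $V=m/X$ gives $m^{k-2}\sum_{D\le X}|c(l,r)|^2D^{3/2-k}\ll JX/m$ for $X\ge m$, where again $-m<r\le m$.

Now take $V=1/(Lm)$ with $L\ge16K_0$. Then $\Sigma(V)\gg JLm$. In \eqref{strip} the terms with $D<4m^2$ contribute $O(Jm)$. By dyadic subdivision and the decay of the gamma factor, so do the terms with $D>L^2m^2$. All these constants are independent of $L$. The lemma follows with $K=L^2$ for a sufficiently large $L$.
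\end{proof}

\begin{thm}\label{coef}
Let $F\in M_k^2$, and let $f$ be the cuspidal part of $\Phi F$.
\begin{enumerate}
\item[(a)] For reduced $T$ one has $c_m^\circ(l,r)\ll m^{(k-3)/2}D^{(k-1)/2+\varepsilon}\ll D^{3k/4-5/4+\varepsilon}$.
\item[(b)] If $f\neq0$, then for every large $m$ there is a reduced $T$ with minimum $m$ and $D\asymp m^2$ such that $|c_m^\circ(l,r)|\gg D^{3k/4-5/4}$.
\end{enumerate}
\end{thm}

\begin{proof}
(b) Apply Lemma~\ref{window} to $\phi_m^\circ$. The sum has $O(m^2)$ terms, all with $T$ reduced, and it is $\gg m^k$ by Corollary~\ref{dich}. So one of its terms has $|c_m^\circ(l,r)|^2\gg m^{k-2}D^{k-3/2}\asymp D^{3k/2-5/2}$.

(a) This can also be read off from the explicit formula in \cite{PS}; we derive it from \eqref{sum}. The cusp form $G$ in \eqref{dec} contributes $O(m^{5/18}D^{(k-1)/2+\varepsilon})$ by \cite{Ko}. So let $F=E_{2,1}(f)$.

Write $f_w=\sum_{\nu>0}b_w(\nu)e(\nu\tau)$. As $cM_w$ is integral, $f_w(\tau)=\lambda^kf(\lambda^2\tau+\lambda')$ with rational $\lambda,\lambda'$ and $1/c\le\lambda\le c$. Deligne's bound gives $b_w(\nu)\ll c\,\nu^{(k-1)/2+\varepsilon}$. Expanding \eqref{Lm} in powers of $z$ and using Poisson's integral for $J_{k-1}$, we see that $L_m$ maps $e(\nu\tau)$ to
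\[ \Gamma(k)\frac{J_{k-1}(4\pi\sqrt{m\nu}\,z)}{(2\pi\sqrt{m\nu}\,z)^{k-1}}\,e(\nu\tau)=\frac{\mathrm{const}_k}{(m\nu)^{k-1}}\int_{\rho^2\le4m\nu}(4m\nu-\rho^2)^{k-3/2}e(\nu\tau+\rho z)\,d\rho . \]
For $P=(\alpha,\beta)$, the operator $h_P$ sends the frequency $(\nu,\rho)$ to $(\nu+\rho\alpha+m\alpha^2,\rho+2m\alpha)$ and preserves $4m\nu-\rho^2$. Hence only
\[ \nu_\alpha=l-r\alpha+m\alpha^2=\frac D{4m}+m\Big(\alpha-\frac r{2m}\Big)^2 \]
contributes to the frequency $(l,r)$. In \eqref{sum} we combine the sum over the integer translates of $\beta$ with the integral over $x$, and then take the mean over $u$. This gives
\begin{equation}\label{series}
c_m^\circ(l,r)=\mathrm{const}_k\cdot D^{k-3/2}\sum_{w\in\mc W,\ 0\le b<c}\epsilon_w\,c^{-k}\,b_w(\nu_{a/c})\,\nu_{a/c}^{1-k}
\end{equation}
with roots of unity $\epsilon_w$. For given $a,c$ there are at most $c^2$ terms. For $s\ge1$ and $D\geq m^2$ one has $\sum_a\nu_{a/c}^{-s}\ll_s(D/m)^{-s}\,c\sqrt D/m$. Therefore
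\[ c_m^\circ(l,r)\ll D^{k-3/2}\Big(\frac Dm\Big)^{(1-k)/2+\varepsilon}\frac{\sqrt D}m\sum_{c\ge1}c^{4-k}\ll m^{(k-3)/2}D^{(k-1)/2+\varepsilon}.\qedhere \]
\end{proof}

\section{An application to representation numbers}\label{app}
Let $S$ be a positive definite even unimodular matrix of size $2k$. Let $A(S,T)$ be the number of integral $X$ with $\frac12S[X]=T$, and $A^*(S,m)$ the number of primitive vectors $x$ with $\frac12S[x]=m$. In ranks $8$ and $16$ the theta series of degree $2$ is the Siegel Eisenstein series, so we assume $2k\ge24$. Put
\[ M(S,T)=\sum_{j^2\mid m,\ j\mid r}A^*(S,m/j^2)\,e_{k,m/j^2}(l,r/j). \]
This is the $(l,r)$-th coefficient of the Eisenstein part $\mc E_m$ of the theta series, and hence the main term of \cite[Thm.~7.3]{BD}. Indeed, $\phi_m$ is the sum of the Jacobi theta series $\theta_x$ attached to the vectors $x$ with $\frac12S[x]=m$, and $\theta_{jx}(\tau,z)=\theta_x(\tau,jz)$. For primitive $x$ the singular terms of $\theta_x$ come from $\mf Zx$. They agree with those of $E_{k,S[x]/2}$, which is therefore its Eisenstein part.

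\begin{thm}\label{rep}
Let $S$ be as above. For all reduced $T$,
\[ A(S,T)=M(S,T)+O\big(\min(T)^{(k-3)/2}\det(T)^{(k-1)/2+\varepsilon}\big), \]
and in particular the error is $O(\det(T)^{3k/4-5/4+\varepsilon})$. For every large $m$ there is a reduced $T$ with minimum $m$ such that
\[ |A(S,T)-M(S,T)|\gg\det(T)^{3k/4-5/4}. \]
\end{thm}

\begin{proof}
Let $F$ be the theta series of $S$ of degree $2$. Then $A(S,T)-M(S,T)=c_m^\circ(l,r)$. By Theorem~\ref{coef} it suffices to check that $f=\Phi F-E_k$ is not zero. The first coefficient $-2k/B_k$ of $E_k$ equals $65520/691$ for $k=12$ and $16320/3617$ for $k=16$, and it lies strictly between $0$ and $1$ for $k\ge20$, $4\mid k$. So it is never an integer, whereas $\Phi F$ has integral coefficients.
\end{proof}

\begin{cor}\label{lower}
Let $T$ be reduced, with $\det(T)$ sufficiently large in terms of $S$. Then $S$ represents $T$ if and only if $A^*(S,m/j^2)\neq0$ for some $j$ with $j^2\mid m$ and $j\mid r$. In that case $A(S,T)\asymp_S\det(T)^{k-3/2}$.
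\end{cor}

\begin{proof}
The condition is necessary: take for $j$ the content of the second column of a representation. By \cite[\S2]{EZ},
\[ e_{k,m}(l,r)=\mathrm{const}_k\cdot D^{k-3/2}m^{1-k}\sum_{q\ge1}N_q\,q^{1-k}, \]
where $N_q$ is the number of roots of $m\lambda^2+r\lambda+l$ modulo $q$, and the constant is positive because $4\mid k$. The sum lies between $1$ and $\zeta(k-2)$. Hence
\[ M(S,T)\asymp D^{k-3/2}m^{1-k}\sum_{j^2\mid m,\ j\mid r}j\,A^*(S,m/j^2). \]
By Hecke's bound and M\"obius inversion, $A^*(S,m)\asymp m^{k-1}$ for all but finitely many $m$. Thus $M(S,T)\asymp D^{k-3/2}$ whenever it is non-zero. The error in Theorem~\ref{rep} has smaller order.
\end{proof}

\begin{rmk}
A smaller exponent of $\det(T)$ in the error requires a different main term. If the series \eqref{series} is added to $M(S,T)$, what remains is a Fourier coefficient of a Siegel cusp form, and is $O(\det(T)^{k/2-5/12+\varepsilon})$ by \cite[Thm.~1.1]{WY}.
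\end{rmk}

\end{document}
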